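# A short proof of Lee's theorem on the spectrum of an asymptotically hyperbolic Einstein manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee proved that the bottom of the spectrum of an asymptotically hyperbolic Einstein manifold of dimension $n+1$ is $n^2/4$ if its conformal infinity has non-negative Yamabe invariant. We derive this from the Gauss equation and the maximum principle on a compact domain. The proof uses no geodesic defining function, no expansion of the Einstein equation, no weighted elliptic theory and no comparison geometry. It needs only a $C^2$ compactification.

## 1. Introduction

Let $\overline M$ be a compact connected manifold with boundary, of dimension $n+1$, with interior $M$. As in [L], $n\ge2$. Let $\rho$ be a smooth defining function for $\partial M$. A smooth metric $g$ on $M$ is *asymptotically hyperbolic of order $C^2$* if $\bar g=\rho^2g$ extends to a $C^2$ metric on $\overline M$ and $|d\rho|_{\bar g}=1$ on $\partial M$. Such a metric is complete and its sectional curvatures tend to $-1$. If it is Einstein, then $\operatorname{Ric}=-ng$. Its *conformal infinity* is the conformal class of $\hat g=\bar g|_{T\partial M}$.

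We write $\Delta=\operatorname{div}\nabla$. Norms, integrals and distances refer to $g$ unless marked otherwise. The bottom of the spectrum of $-\Delta$ is
$$\lambda_0(g)=\inf_{0\ne f\in C_c^\infty(M)}\frac{\int|\nabla f|^2}{\int f^2}.$$

**Theorem.** *Let $g$ be Einstein and asymptotically hyperbolic of order $C^2$, with smooth conformal infinity of non-negative Yamabe invariant. Then $\lambda_0(g)=n^2/4$, and the Laplacian has no $L^2$ eigenfunctions.*

This is the main theorem of Lee [L], with $C^2$ in place of $C^{3,\alpha}$. We read the Yamabe hypothesis as holding on each component of $\partial M$. Remark 1 shows that it is enough to assume it on one component.

### Previous proofs

Lee solves $\Delta u=(n+1)u$ on all of $M$ with $u\sim1/\rho$, using an isomorphism theorem in weighted Hölder spaces. He observes that $|\nabla u|^2-u^2$ is subharmonic. To find its value at infinity, he constructs a geodesic defining function by solving a Hamilton–Jacobi equation. He then expands the Einstein equation and $u$ to second order.

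The shortest earlier proof that I know is due to X. Wang [W1]. It follows the comparison-geometry approach of Cai and Galloway [CG]; see also [W2, §3]. This approach avoids the weighted spaces. It keeps the geodesic defining function and the second-order expansion of the metric, which give the mean curvature of the level sets. It then applies Riccati comparison to the distance from a level set, a function that is not smooth on the cut locus.

Guillarmou and Qing [GQ] sharpened Lee's theorem using scattering theory. Hijazi, Montiel and Raulot [HMR] showed that the Yamabe invariant is non-negative exactly when the Cheeger constant equals $n$. They too use a geodesic defining function and assume $C^{3,\alpha}$ regularity. See [J] for recent refinements.

### What is new

The proof below rests on two observations.

1. The Gauss equation of $g$ itself, applied to the level sets of an ordinary defining function, bounds their mean curvature to the required order. This replaces both the geodesic defining function and the expansion of the Einstein equation.
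2. If Lee's equation is solved on a compact domain with boundary value $1$, the gradient estimate follows from the sign of one normal derivative at one point. This replaces Lee's analysis at infinity, and equally the comparison theory for the distance function.

The auxiliary functions are smooth, no limit of functions is extracted, and zero and positive Yamabe invariant are treated together. The weaker regularity hypothesis is a by-product.

The equation $\Delta u=(n+1)u$ and the subharmonic quantity are Lee's, and we reprove subharmonicity in one line. Examining a boundary maximum is the classical $P$-function method of Payne; see [S], and [HW, MW] for its use in positive curvature.

Section 2 proves $\lambda_0=n^2/4$ from textbook facts. Section 3 deduces the absence of eigenfunctions. There, like Lee, we quote the general fact that an asymptotically hyperbolic metric has no eigenvalue above $n^2/4$. That fact involves neither the Einstein condition nor the Yamabe invariant.

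## 2. Proof that $\lambda_0=n^2/4$

### Preliminaries

We may choose $\rho$ so that $\hat g$ has scalar curvature $\hat R\ge0$. Indeed, multiplying $\rho$ by a smooth positive function realizes any smooth metric in the conformal class, and a suitable metric is found on each component of $\partial M$ as follows.

- If $n\ge3$, take $\phi^{4/(n-2)}\hat g$, where $\phi>0$ is the first eigenfunction of the conformal Laplacian. Its eigenvalue is non-negative by hypothesis.
- If $n=2$, take $e^{2w}\hat g$ with $\Delta_{\hat g}w=K-K_0$. Here $K$ is the Gauss curvature and $K_0\ge0$ is its average.

Next, $|d\rho|_{\bar g}=1+O(\rho)$. So near $\partial M$, arclength along a gradient line of $\rho$ is $(\rho^{-1}+O(1))\,|d\rho|$. Integrating, for each fixed $o\in M$ we get a constant $C$ such that
$$\operatorname{dist}(o,x)\le\log\frac1{\rho(x)}+C\qquad\text{for all }x\in M.\tag{1}$$

For small $\varepsilon>0$, the set $\Omega_\varepsilon=\{\rho\ge\varepsilon\}$ is compact, with smooth boundary $\Sigma_\varepsilon=\{\rho=\varepsilon\}$. Let $\nu$ be the outward unit normal, $A=\nabla\nu$ the second fundamental form, and $H=\operatorname{tr}A$.

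### Step 1. The mean curvature of $\Sigma_\varepsilon$

In a smooth collar with $\rho$ as first coordinate, the metrics $h_\varepsilon$ induced by $\bar g$ on $\Sigma_\varepsilon$ converge in $C^2$ to $\hat g$. The metric induced by $g$ is $\varepsilon^{-2}h_\varepsilon$, so its scalar curvature is $\varepsilon^2(\hat R+o(1))$, uniformly. The Gauss equation and $|A|^2\ge H^2/n$ give
$$\varepsilon^2(\hat R+o(1))=R_g-2\operatorname{Ric}(\nu,\nu)+H^2-|A|^2\le\frac{n-1}{n}\,(H^2-n^2).$$
Hence $H^2\ge n^2-o(\varepsilon^2)$. Also $H=n|d\rho|_{\bar g}+\varepsilon H_{\bar g}\to n$, so $H$ is positive for small $\varepsilon$. We can therefore choose numbers $\delta=\delta(\varepsilon)>0$ such that
$$H\ge\frac{n}{\sqrt{1+\delta^2}}\ \text{ on }\Sigma_\varepsilon,\qquad \frac{\delta}{\varepsilon}\to0\ \text{ as }\varepsilon\to0.\tag{2}$$

### Step 2. A gradient estimate on $\Omega_\varepsilon$

Let $u$ solve the Dirichlet problem
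$$\Delta u=(n+1)u\ \text{ in }\Omega_\varepsilon,\qquad u=1\ \text{ on }\Sigma_\varepsilon.$$
Since $-\Delta+n+1$ is coercive, $u$ exists and is smooth up to the boundary. By the maximum principle, $u\ge0$.

Put $P=|\nabla u|^2-u^2$. Bochner's formula and $\operatorname{Ric}=-ng$ give
$$\tfrac12\Delta P=|\nabla^2u|^2-(n+1)u^2=|\nabla^2u-ug|^2\ge0.$$
So $P$ attains its maximum at a point $q\in\Sigma_\varepsilon$, and $\partial_\nu P(q)\ge0$.

Because $u=1$ on $\Sigma_\varepsilon$, at $q$ we have $\nabla u=a\nu$ for some $a\in\mathbb R$, and $n+1=\Delta u=\nabla^2u(\nu,\nu)+Ha$. Thus
$$0\le\tfrac12\partial_\nu P(q)=a\big(\nabla^2u(\nu,\nu)-1\big)=a\,(n-Ha).$$
Since $H>0$, this forces $0\le a\le n/H$. By (2), $P\le P(q)=a^2-1\le\delta^2$. Therefore
$$|\nabla u|\le u+\delta\qquad\text{on }\Omega_\varepsilon.\tag{3}$$

### Step 3. The lower bound

Put $b=\log(u+\delta)$. By (3), $|\nabla b|\le1$, and so
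$$\Delta b=\frac{(n+1)u}{u+\delta}-|\nabla b|^2\ge n-(n+1)\,\delta\,e^{-b}.$$

Fix $f\in C_c^\infty(M)$, and take $\varepsilon$ so small that $\rho>\varepsilon$ on $\operatorname{supp}f$. Since $b>0$ on $\Sigma_\varepsilon$ and $|\nabla b|\le1$, we have $-b\le\operatorname{dist}(\cdot,\Sigma_\varepsilon)$ on $\Omega_\varepsilon$. By (1), it follows that $e^{-b}\le C_f/\varepsilon$ on $\operatorname{supp}f$, with $C_f$ independent of $\varepsilon$. Hence
$$\Big(n-(n+1)C_f\frac\delta\varepsilon\Big)\int f^2\le\int f^2\Delta b=-2\int f\langle\nabla f,\nabla b\rangle\le2\int|f|\,|\nabla f|.$$
Letting $\varepsilon\to0$ and using (2), we obtain
$$n\int f^2\le2\int|f|\,|\nabla f|.\tag{4}$$
By the Cauchy–Schwarz inequality, $\lambda_0\ge n^2/4$.

### Step 4. The upper bound

This part is standard. Since $g$ is complete, $C_c^\infty(M)$ is dense in $H^1(M)$. For $s>n/2$ let $f=\rho^s$. Then
$$|\nabla f|^2=s^2|d\rho|_{\bar g}^2\,f^2\le s^2(1+C\rho)f^2,\qquad dV_g=\rho^{-n-1}dV_{\bar g},$$
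so $f\in H^1(M)$. As $s\downarrow n/2$, we have $\int f^2\to\infty$, while $\int\rho f^2$ stays bounded. Hence $\lambda_0\le n^2/4$. ∎

## 3. Absence of eigenfunctions

By Section 2 there is no eigenvalue below $n^2/4$.

Suppose $f$ is a real $L^2$ eigenfunction with eigenvalue $n^2/4$. Then $f$ is smooth, $f\in H^1(M)$, and $\int|\nabla f|^2=\frac{n^2}4\int f^2$. Inequality (4) extends to $H^1(M)$ by density, so
$$\int\Big(|\nabla f|-\frac n2|f|\Big)^2=\frac{n^2}2\int f^2-n\int|f|\,|\nabla f|\le0.$$
Thus $|\nabla f|=\frac n2|f|$ everywhere. Choose $o$ with $f(o)\ne0$. Integrating along geodesics from $o$ and using (1) gives
$$|f|\ge|f(o)|\,e^{-\frac n2\operatorname{dist}(o,\cdot)}\ge c\,\rho^{n/2},\qquad c>0.$$
This is impossible, because $\rho^{n/2}\notin L^2(M)$.

Finally, an asymptotically hyperbolic metric has no $L^2$ eigenvalue in $(n^2/4,\infty)$. This is the theorem of Mazzeo [M] that Lee quotes for the same purpose. The theorem is proved. ∎

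*Note on regularity.* For a compactification that is only $C^2$, the last fact follows from a theorem of Kumura [K]. That theorem excludes eigenvalues above $n^2/4$ on a complete $(n+1)$-manifold having an end with these two properties:

- The end is the diffeomorphic image of the outward normal exponential map of a compact, strictly convex hypersurface.
- Its radial curvatures are negative and equal to $-1+o(1/r)$, where $r$ is the distance to that hypersurface.

In our case the conformal change formulas give $\sec=-1+O(\rho)$ and $\nabla^2\rho^{-1}=\rho^{-1}(g+O(\rho))$. So for small $\varepsilon$, the hypersurface $\Sigma_\varepsilon$ is strictly convex, and $\rho^{-1}\ge\varepsilon^{-1}\cosh(r/2)$ along its outward normal geodesics. The normal exponential map into $\{0<\rho\le\varepsilon\}$ is therefore proper, and one-to-one over $\Sigma_\varepsilon$. It is a local diffeomorphism by convexity and negative curvature, hence a diffeomorphism. Moreover $\sec=-1+O(e^{-r/2})$, so both properties hold.

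## 4. Remarks

**1. One boundary component suffices.** Suppose only that one component $S$ of $\partial M$ has non-negative Yamabe invariant. The same argument shows that $\partial M=S$, which is the connectedness theorem of Witten–Yau [WY] and Cai–Galloway [CG].

Suppose there are other components. Choose $\rho$ with $\hat R\ge0$ on $S$. Cut off the end at $S$ along $\rho=\varepsilon$, where (2) holds. Cut off the other ends at a fixed small level of $\rho$, where $H>0$. Solve $\Delta u=(n+1)u$ with $u=1$ on the first cut and $u=0$ on the others.

If $P$ is maximal at a point of a fixed cut, then $0\le\frac12\partial_\nu P=-Ha^2$ there, so $\max P=0$. Otherwise Step 2 applies unchanged. In both cases (3) holds.

A point on a fixed cut can be joined to the first cut, inside the domain, by a path of length at most $\log(1/\varepsilon)+C$. At that point $b=\log\delta$. Since $|\nabla b|\le1$, and $b>0$ on the first cut, we get $\delta\ge e^{-C}\varepsilon$. This contradicts (2).

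**2. The Einstein condition can be relaxed.** Step 2 needs only $\operatorname{Ric}\ge-ng$. Step 1 needs in addition only $R_g+n(n+1)=o(\rho^2)$. So the theorem also holds under these two curvature hypotheses, which are those of [HMR], again with a $C^2$ compactification.

## References

[CG] M. Cai and G. J. Galloway, *Boundaries of zero scalar curvature in the AdS/CFT correspondence*, Adv. Theor. Math. Phys. 3 (1999), 1769–1783.

[GQ] C. Guillarmou and J. Qing, *Spectral characterization of Poincaré–Einstein manifolds with infinity of positive Yamabe type*, arXiv:0909.3207.

[HMR] O. Hijazi, S. Montiel and S. Raulot, *The Cheeger constant of an asymptotically locally hyperbolic manifold and the Yamabe type of its conformal infinity*, arXiv:1909.04902.

[HW] F. Hang and X. Wang, *Rigidity theorems for compact manifolds with boundary and positive Ricci curvature*, arXiv:0911.0380.

[J] X. Jin, *Dirichlet eigenvalue asymptotics on conformally compact Einstein manifolds*, arXiv:2610.28995.

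[K] H. Kumura, *The radial curvature of an end that makes eigenvalues vanish in the essential spectrum I*, Math. Ann. 346 (2010), 795–828; arXiv:math/0505557.

[L] J. M. Lee, *The spectrum of an asymptotically hyperbolic Einstein manifold*, Comm. Anal. Geom. 3 (1995), 253–271; arXiv:dg-ga/9409003.

[M] R. Mazzeo, *Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds*, Amer. J. Math. 113 (1991), 25–45.

[MW] P. Miao and X. Wang, *Boundary effect of Ricci curvature*, arXiv:1408.2711.

[S] R. Sperb, *Maximum Principles and Their Applications*, Academic Press, 1981.

[W1] X. Wang, *A new proof of Lee's theorem on the spectrum of conformally compact Einstein manifolds*, Comm. Anal. Geom. 10 (2002), 647–651.

[W2] X. Wang, *On compact Riemannian manifolds with convex boundary and Ricci curvature bounded from below*, arXiv:1908.03069.

[WY] E. Witten and S.-T. Yau, *Connectedness of the boundary in the AdS/CFT correspondence*, Adv. Theor. Math. Phys. 3 (1999), 1635–1655.
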